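\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}{Conjecture}

\begin{document}

\title{Fibered knots, spanning annuli and Property 2R}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Scharlemann and Thompson that a counterexample to Property 2R of least genus cannot be a fibered knot. Earlier proofs rest on a classification of the knots in a thickened surface on which surgery compresses the boundary. It is shown here that one spanning annulus disjoint from the knot is enough, and that this annulus comes from Gabai's theorem on Dehn filling and the triangle inequality for the Thurston norm.
\end{abstract}

\maketitle

\section{Introductory remarks}

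The starting point is Gabai's solution \cite{Ga2} of the Property R problem:

\begin{thm}[Property R]\label{thm:R}
The unknot is the only knot in $S^3$ on which $0$-framed surgery produces $S^1\times S^2$.
\end{thm}

The expected analogue for links, Conjecture \ref{conj:R} below, has to allow handle slides. Scharlemann and Thompson \cite{ST2} (see also \cite{GST}) proved that if it fails for two components, then a knot of least genus occurring in a counterexample is not fibered. The purpose of this note is to give a simpler proof of their theorem (Theorem \ref{thm:main}).

Given a link with one fibered component, they begin by moving the other component into a fiber. That step is a classification theorem \cite[Corollary 4.2]{ST1}. It is proved by induction on the complexity of the fiber, from three results of sutured manifold theory: Gabai's theorem on Dehn filling \cite{Ga1}, his theorem on knots in solid tori \cite{Ga3}, and Scharlemann's theorem on reducible surgeries \cite{Sch}. Ni \cite[Theorem 1.4]{Ni} reaches the same conclusion through sutured manifold hierarchies, Euler classes of taut foliations and, again, \cite{Ga3}.

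Here the classification is neither used nor reproved. It suffices to move the second component off one fiber, and then off one annulus spanning the complement of that fiber. Both moves come from the statement of the filling theorem. There is no induction, and satellites and cables need no separate treatment. Theorem \ref{thm:R} is used only for the unknot. The plan of sliding each component in turn over the other is that of \cite{ST2}; other borrowed ideas are credited where they appear.

Manifolds are smooth and oriented, and are compact apart from the covering spaces $F\times\mathbb R$. A regular neighborhood is denoted $\eta(\cdot)$.

\section{Handle slides and Property 2R}

Let $U\cup V\subset S^3$ be an integrally framed link. A \emph{handle slide} of $V$ over $U$ replaces $V$ by its band sum with a framing curve of $U$. The move is reversible and does not change the result of surgery \cite[\S5.1]{GS}. Throughout, put
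$$Y=\#_2(S^1\times S^2).$$
The two-component case of \cite[Problem 1.82]{Ki} reads:

\begin{conj}[Generalized Property R, two components]\label{conj:R}
Every two-component framed link in $S^3$ with surgery $Y$ can be carried to the $0$-framed unlink by handle slides.
\end{conj}

\begin{defin}
A knot is a {\bf counterexample to Property 2R} if it is a component of a link for which Conjecture \ref{conj:R} fails. Otherwise it has {\bf Property 2R}.
\end{defin}

Write $S^3_U$ for the result of surgery on $U$ alone, and $U'\subset S^3_U$ for the core of the new solid torus. Define $S^3_V$ and $V'$ similarly. All the handle slides we need come from the following lemma.

\begin{lemma}\label{lemma:slide}
Let $U\cup V\subset S^3$ be a framed link.
\begin{enumerate}
\item An isotopy of $V$ in $S^3_U$ that ends in the complement of $U'$ changes $U\cup V$ by handle slides of $V$ over $U$.
\item If $U$ bounds a connected orientable surface $G$ of genus $k$ in $S^3_V$, then handle slides of $U$ over $V$ turn $U$ into a knot of genus at most $k$.
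\end{enumerate}
\end{lemma}

\begin{proof}
A generic isotopy crosses $U'$ finitely many times. Each crossing band-sums $V$ with a meridian of $U'$, which is a framing curve of $U$. This proves (1).

For (2), make $G$ transverse to $V'$ and let $G_0\subset G$ be a thin neighborhood of a spine that avoids the finite set $G\cap V'$. Then $G_0$ is a surface of genus $k$ in $S^3-V$, and $U$ is isotopic to $\partial G_0$ across the annulus $G-G_0\subset S^3_V$. Apply (1) with the components interchanged.
\end{proof}

The next observations are well known; compare \cite[Section 2]{GST}.

\begin{prop}\label{prop:homology}
If surgery on $U\cup V$ gives $Y$, then the two framings and the linking number are zero, and $U$ is not a fibered knot of genus one.
\end{prop}

\begin{proof}
The $2\times2$ linking matrix presents $H_1(Y)\cong\mathbb Z^2$, so it vanishes.

Attach $2$-handles to $S^3\times I$ along the link, and cap off $Y$ with $\natural_2(S^1\times B^3)$. The result is simply connected, with boundary $S^3$ and Euler characteristic $1$. So it is a homology ball, in which $U$ bounds a disk. The Fox--Milnor theorem (\cite{FM}; see \cite{FNOP} for homology balls) says that $|\Delta_U(-1)|$ is then a square. But a fibered knot of genus one has Alexander polynomial $t^2-at+1$ with $2-a=\pm1$, and its value at $-1$ is $3$ or $5$.
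\end{proof}

\section{Dehn filling and the unknot}

The \emph{complexity} of a closed oriented surface is $-\chi$ of the union of its non-sphere components. The \emph{Thurston norm} $x(z)$ of a second homology class $z$ of a $3$-manifold is the least complexity of an embedded surface representing $z$. It satisfies the triangle inequality \cite[Theorem 1]{Th}. Call a nonempty closed surface \emph{taut} if it realizes the norm of its class, is incompressible, and has neither spheres nor null-homologous unions of components. In an irreducible manifold every nonzero class has a taut representative.

\begin{thm}[{Gabai \cite[Corollary 2.4]{Ga1}}]\label{thm:fill}
Let $X$ be an irreducible $3$-manifold whose boundary is a torus, and let $S\subset X$ be a closed taut surface. Then, for all slopes but at most one, $S$ remains taut in the Dehn filling of $X$.
\end{thm}

If $X$ is the exterior of a knot $V$ in a closed manifold $M$, inclusion identifies $H_2(X)$ with the classes in $H_2(M)$ that have zero intersection with $V$. Such a class therefore determines a class in any manifold $M_{surg}$ obtained by surgery on $V$, and we use the same name for both.

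The fibered knot of genus zero can be dealt with at once, by a shortened form of the argument in \cite{ST2}.

\begin{prop}\label{prop:unknot}
If $U$ is unknotted and surgery on $U\cup V$ gives $Y$, then $U\cup V$ can be slid to the $0$-framed unlink.
\end{prop}

\begin{proof}
Let $X$ be the exterior of $V$ in $S^3_U=S^1\times S^2$. Since the linking number is zero, $H_2(X)\neq0$. If $X$ were irreducible, Theorem \ref{thm:fill} would give an incompressible surface of positive genus in $S^1\times S^2$ or in $Y$. This is impossible, since both have free fundamental group.

So $X$ is reducible. A sphere in $S^1\times S^2$ either bounds a ball or has complement $S^2\times(0,1)$, and it follows that $V$ lies in a ball. Shrink the ball off $U'$. By Lemma \ref{lemma:slide}(1), handle slides have made the link split. Now $Y\cong(S^1\times S^2)\,\#\,S^3_V$, so $S^3_V\cong S^1\times S^2$, and $V$ is unknotted by Theorem \ref{thm:R}.
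\end{proof}

\section{Fibered manifolds and spanning annuli}

In this section $F$ is a closed connected surface of genus $g\geq2$. A \emph{spanning annulus} in $F\times I$ is a properly embedded annulus with essential core and with one end on each boundary component. We use three classical facts \cite[\S3 and Corollary 5.5]{Wa}:
\begin{itemize}
\item A closed connected incompressible surface in $F\times I$ is parallel to both boundary components.
\item A spanning annulus is isotopic to $C\times I$ for some curve $C\subset F$.
\item In an irreducible $3$-manifold, homotopic closed connected incompressible surfaces are isotopic.
\end{itemize}

The first lemma is a form of Thurston's uniqueness of fibers \cite{Th}.

\begin{lemma}\label{lemma:fiber}
Let $M$ fiber over the circle with fiber $F$, and let $\Sigma\subset M$ be a closed surface without spheres that represents $k[F]$, $k\geq1$. Then $-\chi(\Sigma)\geq k(2g-2)$. If equality holds, $\Sigma$ consists of $k$ surfaces isotopic to $F$ and possibly some tori.
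\end{lemma}

\begin{proof}
A loop on $\Sigma$ can be pushed off $\Sigma$, so it has zero intersection with $F$. Hence each component lifts to the infinite cyclic cover $F\times\mathbb R$. The lift either bounds or separates the two ends, so it projects to $F$ with degree $0$ or $\pm1$. The degrees sum to $k$, so at least $k$ components have degree $1$. Each of these has genus at least $g$, which gives the inequality.

In the case of equality there are exactly $k$ of them, each of genus $g$, and all other components are tori. A degree one map between surfaces of the same genus is a homotopy equivalence. So the $k$ components are incompressible and homotopic to $F$, hence isotopic to $F$.
\end{proof}

The second is the standard consequence of Theorem \ref{thm:fill}, found in \cite[Lemma 5.1]{Ni} and in \cite{ST1}.

\begin{lemma}\label{lemma:off}
Let $M$ fiber over the circle with fiber $F$, and let $V\subset M$ be a knot with $V\cdot F=0$. If $x([F])<2g-2$ in some manifold $M_{surg}$ obtained by surgery on $V$, then $V$ is disjoint from a surface isotopic to $F$.
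\end{lemma}

\begin{proof}
Since $M$ is irreducible, either the exterior $X$ of $V$ is irreducible or $V$ lies in a ball. In the second case the conclusion is clear. In the first, represent $[F]$ by a taut surface $S\subset X$. Lemma \ref{lemma:fiber} gives $-\chi(S)\geq2g-2$, so $S$ is not taut in $M_{surg}$. By Theorem \ref{thm:fill} it is taut in $M$. Hence $-\chi(S)=2g-2$, and a component of $S$ is isotopic to $F$.
\end{proof}

We now apply this lemma to other fibrations. Looking for a spanning annulus in $F\times S^1$ follows \cite{ST1}, and extracting annuli from the sum of two oppositely twisted surfaces is an idea of Gabai \cite{Ga2}, used in this setting by Ni \cite[Lemma 3.6]{Ni}. The new step is the estimate $(*)$, which produces the two surfaces directly.

\begin{prop}\label{prop:annulus}
Let $V$ be a knot in $W=F\times I$, and suppose that surgery on $V$ gives a manifold $W_{surg}$ with compressible boundary. Then $V$ is disjoint from a spanning annulus of $W$.
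\end{prop}

\begin{proof}
Identify the ends of $W$ to form $Q=F\times S^1$, where $S^1=\mathbb R/\mathbb Z$. The surface $F\times\{0\}$ compresses in the corresponding manifold $Q_{surg}$, so $x([F])\leq2g-4$ there.

\medskip
{\bf Step 1:} Two tilted fibers miss $V$.

Since $H^1(F)$ has rank greater than one, some primitive class vanishes on the projection of $V$. Represent it by a smooth map $\theta:F\to S^1$, and let $\tau\in H_2(Q)$ be dual to its pullback. For $n\geq1$ the two maps
$$Q\to S^1,\qquad (y,t)\mapsto nt\pm\theta(y),$$
are fibrations. Their fibers represent $n[F]\pm\tau$ and have zero intersection with $V$. They are $n$-fold covers of $F$, connected because $\theta$ is primitive, and so have complexity $n(2g-2)$. On the other hand, in $Q_{surg}$,
\begin{equation*}
x(n[F]\pm\tau)\ \leq\ n(2g-4)+x(\tau)\ <\ n(2g-2) \tag{$*$}
\end{equation*}
once $n$ is large. Fix such an $n$. By Lemma \ref{lemma:off} there are surfaces $S_+$ and $S_-$, disjoint from $V$ and isotopic in $Q$ to these two fibers.

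Among all such pairs choose a transverse one with the fewest circles of intersection. Then every circle is essential in $Q$. Indeed, an inessential circle bounds a disk in both surfaces. Take an innermost such disk $E\subset S_-$, and replace the disk that $\partial E$ bounds in $S_+$ by a push-off of $E$. The new surface still misses $V$, is isotopic to $S_+$ since $Q$ is irreducible, and meets $S_-$ in fewer circles.

\medskip
{\bf Step 2:} Their sum contains a spanning annulus.

Let $\Sigma$ be the oriented double curve sum of $S_+$ and $S_-$. In a cross-section near each double circle, the sum replaces a cross by two arcs. Join these arcs by a short segment through the former crossing point. The segments sweep out a family $\mathcal A$ of disjoint annuli, one for each double circle. These annuli have essential cores and meet $\Sigma$ exactly in their boundaries. The set $\Sigma\cup\mathcal A$ misses $V$, and $S_+$ can be homotoped into it.

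No piece of $S_\pm$ cut off by the double circles is a disk, so $\Sigma$ has no spheres. Also $[\Sigma]=2n[F]$ and $-\chi(\Sigma)=2n(2g-2)$. By Lemma \ref{lemma:fiber}, $\Sigma$ consists of tori and $2n$ surfaces isotopic to $F$. The latter cut $Q$ into copies of $F\times I$. Let $W'$ be the one containing $V$.

Form a graph whose vertices are the two components of $\partial W'$ and the tori of $\Sigma$ in $W'$, and whose edges are the annuli of $\mathcal A$ in $W'$. We claim that a path joins the two components of $\partial W'$. If not, take the union of all the surfaces and annuli connected to one of them. The frontier in $W'$ of a regular neighborhood of this union is a closed surface that is homologous to $F$ and misses $\Sigma\cup\mathcal A$. So the intersection product $[F]\cdot[S_+]\in H_1(Q)$ vanishes. But $[F]\cdot[S_+]=[F]\cdot\tau$ is, up to sign, the nonzero class in $H_1(F)\subset H_1(Q)$ dual to $\theta$. This proves the claim.

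Take a shortest such path. At any torus along it, the incoming and outgoing annuli end on disjoint essential circles, and these cobound an annulus in the torus. Strung together, all these annuli form a spanning annulus of $W'$ disjoint from $V$.

\medskip
{\bf Step 3:} The pairs $(W',V)$ and $(W,V)$ are homeomorphic.

Lift $W$ and $W'$ to $F\times\mathbb R$ so that they contain the same lift of $V$. For large $r$, the manifold $F\times[-r,r]$ is obtained from either one by adding a collar to its boundary. So both pairs are homeomorphic to $(F\times[-r,r],V)$, and the annulus of Step 2 gives the required annulus in $W$.
\end{proof}

The annulus is needed only to find one vertical arc.

\begin{cor}\label{cor:arc}
For $V\subset W$ as in Proposition \ref{prop:annulus} and $p\in F$, the knot $V$ can be isotoped in $W$ so that the arc $\{p\}\times I$ misses both $V$ and some compressing disk $D$ for $\partial W_{surg}$.
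\end{cor}

\begin{proof}
Let $A$ be a spanning annulus disjoint from $V$, regarded also as a surface in $W_{surg}$. We first find a compressing disk $D$ that misses an arc $\alpha\subset A$ joining the two ends of $A$.

If $A$ compresses in $W_{surg}$, join a compressing disk for $A$ to half of $A$ and push the result off $A$. This gives a disk $D$ missing all of $A$. If $A$ does not compress, let $D$ be any compressing disk for $\partial W_{surg}$ transverse to $A$. Each circle of $D\cap A$ bounds a disk in $A$. Each arc of $D\cap A$ has both endpoints on the same end of $A$, since $\partial D$ lies in a single boundary component. So $D\cap A$ does not separate the ends of $A$, and $\alpha$ exists.

Since $A$ is isotopic to $C\times I$, an ambient isotopy of $W$ (not fixed on $\partial W$) takes $\alpha$ to $\{p\}\times I$. Carry $V$, and with it $W_{surg}$ and $D$, along by this isotopy.
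\end{proof}

\section{Lowering the genus}

\begin{thm}[Scharlemann--Thompson]\label{thm:main}
If a fibered knot is a counterexample to Property 2R, then there is a counterexample of smaller genus. Thus a counterexample of least genus is never fibered.
\end{thm}

\begin{proof}
Suppose Conjecture \ref{conj:R} fails for $U\cup V$, where $U$ is fibered of genus $g$. Propositions \ref{prop:homology} and \ref{prop:unknot} show that $g\geq2$ and that the framings are zero. So $M=S^3_U$ fibers over the circle with closed fiber $F$ of genus $g$, and $U'$ is a section. Choose an interval of fibers $W=F\times I$ with $U'\cap W=\{p\}\times I$.

We have $V\cdot F=link(U,V)=0$. Surgery on $V\subset M$ gives $Y$, whose Thurston norm vanishes because $H_2(Y)$ is generated by spheres. By Lemma \ref{lemma:off}, $V$ can be isotoped into $W$. Then $Y$ is the union of $W_{surg}$ and the product $M-W$. Since $\pi_1(Y)$ is free, $\partial W$ compresses in $Y$, necessarily into $W_{surg}$. By Corollary \ref{cor:arc}, after a further isotopy both $V$ and a compressing disk $D\subset W_{surg}$ miss $U'$. According to Lemma \ref{lemma:slide}(1), we have changed the link only by sliding $V$ over $U$.

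Compress along $D$ the fiber that contains $\partial D$. The resulting surface in $Y$ still meets $U'$ once, and each of its components has genus less than $g$. Take the component that meets $U'$ and remove its intersection with $\eta(U')$. What remains lies in
$$Y-\eta(U')=S^3_V-\eta(U)$$
and is bounded by a longitude of $U$. So $U$ bounds a surface of genus less than $g$ in $S^3_V$. By Lemma \ref{lemma:slide}(2), sliding $U$ over $V$ turns it into a knot $\overline U$ of genus less than $g$. Handle slides are reversible, so Conjecture \ref{conj:R} also fails for $\overline U\cup V$, and $\overline U$ is the required counterexample.
\end{proof}

\bigskip

{\bf Afterword:} The proof never places $V$ in a fiber. That stronger conclusion is still needed for the study of monodromy in the later sections of \cite{ST2}, and for it one should turn to \cite{ST1} or \cite{Ni}.

\end{document}
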